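\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\overline{\epsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The complex-valued Benjamin--Ono equation]
{A short proof of well-posedness for the complex-valued Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Kenig on local well-posedness of the Benjamin--Ono equation for small complex-valued data in $\tH^\sigma(\R)$, $\sigma\geq 0$. It rests on an exact identity that converts the equation into a Schr\"odinger equation with a cubic forcing term and no loss of derivatives. The only results quoted are the $L^6$ Strichartz inequality and Mikhlin's multiplier theorem.
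\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper is about complex-valued solutions of the Benjamin--Ono problem
\begin{equation}\label{BO}
\begin{cases}
\partial_tu+\HH\partial_x^2u+\partial_x(u^2/2)=0\quad\text{on }\R\times I,\qquad I=[-1,1];\\
u(0)=\phi.
\end{cases}
\end{equation}
Here $\HH=-i(P_+-P_-)$ is the Hilbert transform, and $P_\pm$ are the projections to positive and negative frequencies. We write $f_\pm=P_\pm f$ and $\widehat f(\xi)=\mathcal Ff(\xi)=\int e^{-ix\xi}f(x)\,dx$.

The data belong to the following spaces, introduced in \cite{IoKe2}. Fix a smooth even function $\eta_0:\R\to[0,1]$, with $\eta_0=1$ on $[-5/4,5/4]$ and $\eta_0=0$ outside $[-8/5,8/5]$. Put $\chi_k(\xi)=\eta_0(\xi/2^k)-\eta_0(\xi/2^{k-1})$ for $k\in\mathbb Z$. If $f\in L^2$ is supported in $[-2,2]$, let
\begin{equation}\label{B0}
\|f\|_{B_0}=\inf_{f=g+h}\Big(\|\mathcal F^{-1}g\|_{L^1}+\sum_{k\leq 1}2^{-k/2}\|\chi_kh\|_{L^2}\Big).
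\end{equation}
For $\sigma\geq0$, the space $\tH^\sigma$ consists of the complex-valued $\phi\in L^2(\R)$ for which
\begin{equation*}
\|\phi\|_{\tH^\sigma}^2=\|\eta_0\widehat\phi\|_{B_0}^2+\sum_{k\geq1}2^{2\sigma k}\|\chi_k\widehat\phi\|_{L^2}^2
\end{equation*}
is finite. Let $\tH^\infty=\bigcap_\sigma\tH^\sigma$ and $H^\infty=\bigcap_\sigma H^\sigma$, with their natural metrics, and write $B(r,V)$ for the open ball of radius $r$ about $0$ in $V$. Our purpose is to give a simple proof of the main theorem of \cite{IoKe2}.

\begin{theorem}[Ionescu--Kenig]\label{main}
The following statements hold for some $\ep>0$.

(a) If $\phi\in B(\ep,\tH^0)\cap\tH^\infty$, then \eqref{BO} has exactly one solution $S^\infty(\phi)$ in $C(I:\tH^\infty)$.

(b) The map $S^\infty$ has a unique Lipschitz extension $S^0:B(\ep,\tH^0)\to C(I:\tH^0)$, and each $S^0(\phi)$ solves \eqref{BO} in the sense of distributions.

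(c) For every $\sigma\geq0$, $S^0$ maps $B(\ep,\tH^0)\cap\tH^\sigma$ into $C(I:\tH^\sigma)$. If $R>0$ and $\phi,\phi'\in B(\ep,\tH^0)\cap B(R,\tH^\sigma)$, then
\begin{equation}\label{LIP}
\sup_{t\in I}\|S^0(\phi)(t)-S^0(\phi')(t)\|_{\tH^\sigma}\leq C(\sigma,R)\|\phi-\phi'\|_{\tH^\sigma}.
\end{equation}
\end{theorem}

The difficulty comes from the interaction of low and high frequencies, which rules out such a theorem in the usual Sobolev spaces \cite{MoSaTz,KoTz}. Ionescu and Kenig treat it by iteration in dyadic spaces that combine weighted $X^{\sigma,b}$ norms with $L^1_xL^2_t$ norms, relying on the linear and bilinear estimates of their earlier paper \cite{IoKe1}.

We remove this interaction algebraically. Let $L=\partial_t-i\partial_x^2$, and let $U$ be a primitive of $u$ with $\partial_tU+\HH\partial_xu+u^2/2=0$. A brief computation gives
\begin{equation}\label{key}
L\,P_+\big(e^{iU/2}u_+\big)=P_+\big(e^{iU/2}\,\partial_xP_-(u_+u_-)\big).
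\end{equation}
Because of the opposite projections on the right, the derivative can be moved onto $e^{iU/2}$. Hence the right-hand side is bounded in $L^2$ by $C\|u\|_{L^6}^3$, as for the cubic Schr\"odinger equation. The low-frequency assumption makes $U$ uniformly small, so $P_+(e^{iU/2}u_+)$ is close to $u_+$, and Strichartz's inequality closes the estimate.

For complex data the classical energy method supplies no solutions to which this a priori estimate could be applied. We therefore apply it to the formal expansion of the solution in powers of $\phi$. It shows that the expansion converges, and this one bound leads to existence, Lipschitz dependence, and persistence of regularity.

The factor $e^{iU/2}$ is Tao's gauge \cite{Ta}. His unknown is essentially $P_+(e^{iU/2}u)$, and Molinet and Pilod \cite{MoPi} estimated it in Bourgain spaces to simplify the real-valued $L^2$ theory of \cite{IoKe1}. The works closest to ours combine this gauge with a normal form. Ifrim and Tataru \cite{IfTa} do so at each dyadic frequency, and control the resulting cubic and quartic terms by Strichartz and bilinear $L^2$ estimates. Kishimoto \cite{Ki} and Mosincat and Pilod \cite{MsPi} integrate by parts in time in Tao's equation to prove unconditional uniqueness. Up to frequency cutoffs, the first boundary term in \cite{MsPi} is $P_+(e^{iU/2}u_-)$, which is the difference between Tao's unknown and ours. Thus \eqref{key} can be viewed as a closed form of their first normal form step. These works, like the sharp result of \cite{KiLaVi}, concern real-valued solutions.

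Gauge transformations for data with bounded primitives were used for quadratic derivative Schr\"odinger equations by Ozawa \cite{Oz} and Akase \cite{Ak}. Expansion in powers of the data is a familiar device (see \cite{BeTa}), and we bound the terms by a version of Cauchy's method of majorants. What we believe to be new is the exact form \eqref{key} and its use on the formal series.

Section \ref{spaces} collects the properties of $\tH^\sigma$ that we need. In section \ref{estimates} we prove \eqref{key} and estimate the terms of the expansion. In section \ref{proof} we sum the expansion and prove uniqueness.

\section{The normed spaces}\label{spaces}

All space-time norms are taken over $\R\times I$. Since $\|f\|_{L^2}\leq C\|f\|_{B_0}$, we have
\begin{equation}\label{equiv}
\|\phi\|_{\tH^\sigma}\approx_\sigma\|\eta_0\widehat\phi\|_{B_0}+\|\phi\|_{H^\sigma}.
\end{equation}
For $\lambda\geq2$ let $Q_\lambda$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|>\lambda\}}$. This symbol vanishes on the support of $\eta_0$, so
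\begin{equation}\label{trunc}
\|(1-Q_\lambda)\phi\|_{\tH^0}\leq\|\phi\|_{\tH^0},\qquad\|Q_\lambda\phi\|_{\tH^\sigma}\leq C_\sigma\|Q_\lambda\phi\|_{H^\sigma}.
\end{equation}
In particular, $\tH^\infty$ is dense in $\tH^\sigma$. Beyond this, the definition of $B_0$ is used only in the next lemma.

\begin{lemma}\label{low}
(a) If $\phi\in\tH^0$, then $\big|\int_0^x\phi(y)\,dy\big|\leq C\|\phi\|_{\tH^0}$ for all $x\in\R$.

(b) Let $\sigma\geq0$. Suppose that $w\in C(I:H^\sigma)$ and $F\in C(I:L^1)$ satisfy $\partial_tw+\HH\partial_x^2w+\partial_xF=0$, and that $w(0)\in\tH^\sigma$. Then $w\in C(I:\tH^\sigma)$ and
\begin{equation*}
\sup_{t\in I}\|w(t)\|_{\tH^\sigma}\leq C_\sigma\big(\|w(0)\|_{\tH^\sigma}+\|w\|_{L^\infty_tH^\sigma_x}+\|F\|_{L^\infty_tL^1_x}\big).
\end{equation*}
\end{lemma}

\begin{proof}
(a) If $\eta_0\widehat\phi=g+h$ as in \eqref{B0}, then
\begin{equation*}
\widehat\phi=\eta_0(\xi/2)g+\sum_{k\leq1}\chi_kh+\sum_{k\geq1}\chi_k\widehat\phi\quad\text{in }L^2.
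\end{equation*}
The first term contributes at most $C\|\mathcal F^{-1}g\|_{L^1}$ to $\int_0^x\phi$. To the other terms we apply the bound
\begin{equation*}
\Big|\int_0^x\mathcal F^{-1}(\chi_kf)\,dy\Big|\leq\int_\R\frac{|\chi_kf|}{|\xi|}\,d\xi\leq C2^{-k/2}\|\chi_kf\|_{L^2},
\end{equation*}
and sum over $k$.

(b) By the equation, for $t,t'\in I$,
\begin{equation*}
\eta_0\cdot\big(\widehat w(t)-\widehat w(t')\big)=\xi q,\qquad q=-i\eta_0\int_{t'}^t\big(|\xi|\widehat w(s)+\widehat F(s)\big)\,ds.
\end{equation*}
Taking $g=0$ in \eqref{B0}, we find
\begin{equation*}
\|\xi q\|_{B_0}\leq C\|q\|_{L^2}\leq C|t-t'|\big(\|w\|_{L^\infty_tL^2_x}+\|F\|_{L^\infty_tL^1_x}\big).
\end{equation*}
Both conclusions now follow from \eqref{equiv}.
\end{proof}

Solutions will be estimated in the norm
\begin{equation*}
\|v\|_X=\|v\|_{L^\infty_tL^2_x}+\|v\|_{L^6_{x,t}},
\end{equation*}
which satisfies $\|fv\|_X\leq\|f\|_{L^\infty_{x,t}}\|v\|_X$.

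\section{Linear and multilinear estimates}\label{estimates}

We quote two classical results. The first is Strichartz's inequality \cite{Str}, $\|e^{it\partial_x^2}f\|_{L^6(\R^2)}\leq C\|f\|_{L^2}$. With Duhamel's formula, Minkowski's inequality, and $L^2(I)\subset L^1(I)$, it gives
\begin{equation}\label{str}
\|v\|_X\leq C\big(\|v(0)\|_{L^2}+\|Lv\|_{L^2_{x,t}}\big),\qquad v\in C^1(I:H^\infty).
\end{equation}
The second is Mikhlin's theorem \cite[Chapter IV]{Ste}: if $\mu\in C^1(\R\setminus\{0\})$ and $|\mu(\xi)|+|\xi\mu'(\xi)|\leq1$, then the Fourier multiplier $\mu$ has norm at most $C_p$ on $L^p(\R)$, $1<p<\infty$. Thus $P_\pm$ are bounded on $L^p$ and on $X$. Also, for $\gamma\in\R$, the operator $|D|^{i\gamma}$ with symbol $|\xi|^{i\gamma}$ has norm at most $C_p(1+|\gamma|)$ on $L^p$.

We need one bilinear estimate, at fixed time. It is a known variant of Calder\'on's commutator estimate \cite{Ca} (see \cite[Section 2]{MoPi}). We include a proof, using a device of Coifman and Meyer \cite{CoMe}.

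\begin{lemma}\label{comm}
If $f\in L^\infty(\R)$ and $\partial_xf,\,g\in H^\infty$, then
\begin{equation*}
\|P_+(f\,\partial_xP_-g)\|_{L^2}\leq C\|\partial_xf\|_{L^6}\|g\|_{L^3}.
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are continuous in $g\in H^1$, so we may assume $\widehat g\in C_c^\infty(\R\setminus\{0\})$. Away from the origin, $\widehat f(\xi)=\widehat{\partial_xf}(\xi)/(i\xi)$. Hence, for $\xi>0$,
\begin{equation*}
\mathcal F(f\,\partial_xP_-g)(\xi)=-\frac1{2\pi}\int_{\xi_2<0}\frac{|\xi_2|}{\xi_1}\,\widehat{\partial_xf}(\xi_1)\,\widehat g(\xi_2)\,d\xi_2,\qquad\xi_1=\xi-\xi_2>|\xi_2|.
\end{equation*}
The function $e^{-r}$, $r\geq0$, extends to a Schwartz function on $\R$. So there is a Schwartz function $m$ with $e^{-r}=\int m(\gamma)e^{i\gamma r}\,d\gamma$ for $r\geq0$. Taking $r=\log(\xi_1/|\xi_2|)$, we obtain
\begin{equation*}
P_+(f\,\partial_xP_-g)=-\int_\R m(\gamma)\,P_+\big(|D|^{i\gamma}\partial_xf\cdot|D|^{-i\gamma}P_-g\big)\,d\gamma.
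\end{equation*}
By H\"older's inequality and Mikhlin's theorem, the $L^2$ norm of the integrand is at most $C|m(\gamma)|(1+|\gamma|)^2\|\partial_xf\|_{L^6}\|g\|_{L^3}$.
\end{proof}

We turn to the expansion of the solution. Let $W(t)=e^{-t\HH\partial_x^2}$. Given $\phi\in\tH^\infty$, define $u_n\in C^\infty(I:H^\infty)$ by
\begin{equation}\label{picard}
u_1=W(t)\phi,\qquad u_n=-\frac12\sum_{j=1}^{n-1}\int_0^tW(t-s)\,\partial_x(u_ju_{n-j})(s)\,ds\quad(n\geq2).
\end{equation}
This says that the formal power series $u=\sum_{n\geq1}z^nu_n$ satisfies \eqref{BO} with data $z\phi$. Linear operators act on formal series coefficient by coefficient, and products are Cauchy products; no convergence is assumed. Define two more formal series by
\begin{equation}\label{defU}
U=z\int_0^x\phi(y)\,dy-\int_0^t\big(\HH\partial_xu+u^2/2\big)\,ds,\qquad E=\sum_{k\geq0}\frac{(iU/2)^k}{k!}.
\end{equation}
The equation for $u$ shows that $\partial_xU=u$. By Lemma \ref{low}(a), each coefficient of $U$ is bounded on $\R\times I$ together with all its derivatives. Since $U$ has no constant term, each coefficient of $E$ is a polynomial in those of $U$, and so has the same property. The product rule holds for formal series. In particular $\partial_tE=(i/2)E\,\partial_tU$ and $\partial_xE=(i/2)Eu$, and the coefficients of $\partial_xE$ lie in $C^\infty(I:H^\infty)$.

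The next lemma gives \eqref{key} upon applying $P_+$.

\begin{lemma}\label{gauge}
We have $L(Eu_+)=E\,\partial_xP_-(u_+u_-)$.
\end{lemma}

\begin{proof}
Since $1-i\HH=2P_-$,
\begin{equation*}
LE=E\Big[-\frac i2\Big(\HH\partial_xu+\frac{u^2}2\Big)-i\Big(\frac i2\partial_xu-\frac{u^2}4\Big)\Big]=E\,\partial_xu_-.
\end{equation*}
Since $P_+(u_+^2)=u_+^2$ and $P_+(u_-^2)=0$, applying $P_+$ to \eqref{BO} gives
\begin{equation*}
Lu_+=-u_+\partial_xu_+-\partial_xP_+(u_+u_-).
\end{equation*}
Therefore
\begin{align*}
L(Eu_+)&=(LE)u_++E\,Lu_+-2i\,\partial_xE\,\partial_xu_+\\
&=E\big[u_+\partial_xu_--u_+\partial_xu_+-\partial_xP_+(u_+u_-)+u\,\partial_xu_+\big]\\
&=E\big[\partial_x(u_+u_-)-\partial_xP_+(u_+u_-)\big].\qedhere
\end{align*}
\end{proof}

Our main estimate is the following.

\begin{proposition}\label{L2}
There is an absolute constant $K$ such that $\|u_n\|_X\leq K^n\|\phi\|_{\tH^0}^n$ for all $\phi\in\tH^\infty$ and $n\geq1$.
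\end{proposition}

\begin{proof}
By homogeneity we may assume $\|\phi\|_{\tH^0}=1$. Fix $N\geq1$. For $\rho\geq0$, a formal series $f=\sum z^nf_n$, and a norm $Y$, put
\begin{equation*}
[f]_Y=\sum_{n=0}^N\rho^n\|f_n\|_Y.
\end{equation*}
Every linear or bilinear estimate for functions carries over to these finite sums with the same constant: apply it to each term $f_j$, or each pair $(f_j,g_k)$, and add. Let
\begin{equation*}
a=[u]_X,\qquad b=[U]_{L^\infty_{x,t}},\qquad M=a+b.
\end{equation*}
We claim that, for an absolute constant $C_0\geq1$,
\begin{equation}\label{boot}
M\leq C_0(\rho+M^2)\quad\text{whenever }M\leq1.
\end{equation}

Suppose $M\leq1$. Then $[E-1]_{L^\infty_{x,t}}\leq e^{b/2}-1\leq b$. Consequently $[E]_{L^\infty_{x,t}}\leq2$ and $[\partial_xE]_{L^6_{x,t}}\leq a$. The series $v=P_+(Eu_+)$ satisfies $[v(0)]_{L^2}\leq C\rho$, because $u(0)=z\phi$. By Lemmas \ref{gauge} and \ref{comm} and H\"older's inequality,
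\begin{equation*}
[Lv]_{L^2_{x,t}}\leq C[\partial_xE]_{L^6_{x,t}}[u_+u_-]_{L^3_{x,t}}\leq Ca^3.
\end{equation*}
Since $u_+=v-P_+((E-1)u_+)$, it follows from \eqref{str} that
\begin{equation*}
[u_+]_X\leq C(\rho+a^3+ab).
\end{equation*}
Replacing $\phi$ by $\overline\phi$ conjugates the coefficients of $u$ and $U$, and so does not change $a$ or $b$. As $P_+\overline f=\overline{P_-f}$, the same bound holds for $[u_-]_X$. Thus
\begin{equation}\label{bounda}
a\leq C(\rho+M^2).
\end{equation}

To estimate $b$, let $P_0$ be the Fourier multiplier with symbol $\eta_0$. Since $(1-\eta_0)/\xi\in L^2$ and $\partial_xU=u$, we have $[(1-P_0)U]_{L^\infty_{x,t}}\leq Ca$. The operators $P_0:L^\infty\to L^\infty$, $P_0\HH\partial_x:L^2\to L^\infty$, and $P_0:L^1\to L^\infty$ are bounded. So \eqref{defU} and Lemma \ref{low}(a) give $[P_0U]_{L^\infty_{x,t}}\leq C(\rho+a+a^2)$. Hence $b\leq C(\rho+a)$, which together with \eqref{bounda} proves \eqref{boot}.

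Now $M$ is a polynomial in $\rho$ that vanishes at $\rho=0$. By \eqref{boot}, it cannot take the value $1/(2C_0)$ while $\rho<1/(4C_0^2)$. Therefore $M\leq1$ at $\rho=1/K$, where $K=5C_0^2$. In particular $\|u_N\|_X\leq K^N$, and $N$ was arbitrary.
\end{proof}

Expanding the recursion \eqref{picard} and symmetrizing, we can write $u_n=T_n(\phi,\dots,\phi)$, where $T_n:(\tH^\infty)^n\to C(I:H^\infty)$ is symmetric and $n$-linear. It is built from products, Fourier multipliers, and integrals in time. Hence, if all the $\widehat{\phi_j}$ are supported in $[-\lambda,\lambda]$, then the spatial Fourier transform of $T_n(\phi_1,\dots,\phi_n)$ is supported in $[-n\lambda,n\lambda]$. This property is enough to pass from $L^2$ to $H^\sigma$.

\begin{proposition}\label{Hs}
If $\sigma\geq0$, $n\geq1$, and $\phi_1,\dots,\phi_n\in\tH^\infty$, then
\begin{equation}\label{multi}
\|T_n(\phi_1,\dots,\phi_n)\|_{L^\infty_tH^\sigma_x}\leq C_\sigma n^\sigma(eK)^n\sum_{j=1}^n\|\phi_j\|_{\tH^\sigma}\prod_{l\neq j}\|\phi_l\|_{\tH^0}.
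\end{equation}
\end{proposition}

\begin{proof}
We start from the polarization identity
\begin{equation*}
T_n(\phi_1,\dots,\phi_n)=\frac1{2^nn!}\sum_{\theta\in\{\pm1\}^n}\theta_1\cdots\theta_n\,T_n(\phi_\theta,\dots,\phi_\theta),\qquad\phi_\theta=\sum_{j=1}^n\theta_j\phi_j.
\end{equation*}
If the $\phi_j$ are unit vectors in $\tH^0$, Proposition \ref{L2} bounds the right-hand side in $X$ by $(nK)^n/n!\leq(eK)^n$. By homogeneity, in general,
\begin{equation}\label{multi0}
\|T_n(\phi_1,\dots,\phi_n)\|_{L^\infty_tL^2_x}\leq(eK)^n\prod_{l=1}^n\|\phi_l\|_{\tH^0}.
\end{equation}
This settles the case $\sigma=0$.

Let $\sigma>0$, fix $t\in I$, and put $f=T_n(\phi_1,\dots,\phi_n)(t)$. For $\lambda\geq2$, replace the arguments $\phi_j$ by $(1-Q_\lambda)\phi_j$, one at a time. After all the replacements the result is annihilated by $Q_{n\lambda}$. Estimating the $n$ differences by \eqref{multi0} and \eqref{trunc}, we get
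\begin{equation}\label{tail}
\|Q_{n\lambda}f\|_{L^2}\leq C(eK)^n\sum_{j=1}^n\|Q_\lambda\phi_j\|_{L^2}\prod_{l\neq j}\|\phi_l\|_{\tH^0}.
\end{equation}
Let $\|\cdot\|_*$ denote the norm of $L^2([2,\infty),\lambda^{2\sigma-1}d\lambda)$. By the theorems of Plancherel and Fubini,
\begin{equation*}
\big\|\,\|Q_{n\lambda}f\|_{L^2}\big\|_*^2=\frac1{4\pi\sigma}\int_{|\xi|>2n}\big(|\xi/n|^{2\sigma}-2^{2\sigma}\big)|\widehat f(\xi)|^2\,d\xi.
\end{equation*}
Consequently $\|f\|_{H^\sigma}\leq C_\sigma n^\sigma\big(\|f\|_{L^2}+\big\|\,\|Q_{n\lambda}f\|_{L^2}\big\|_*\big)$. The same identity, with $1$ and $\phi_j$ in place of $n$ and $f$, gives $\big\|\,\|Q_\lambda\phi_j\|_{L^2}\big\|_*\leq C_\sigma\|\phi_j\|_{\tH^\sigma}$. Taking the norm $\|\cdot\|_*$ in \eqref{tail} and using \eqref{multi0}, we obtain \eqref{multi}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\emph{Existence and Lipschitz bounds.} By density, $T_n$ extends to a bounded $n$-linear map $(\tH^0)^n\to C(I:L^2)$. This extension maps $(\tH^\sigma)^n$ into $C(I:H^\sigma)$ and satisfies \eqref{multi} there. Let $\ep=1/(2eK)$, and for $\phi\in B(\ep,\tH^0)$ set
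\begin{equation*}
S^0(\phi)=\sum_{n\geq1}u_n,\qquad u_n=T_n(\phi,\dots,\phi).
\end{equation*}

Let $\phi,\phi'\in B(\ep,\tH^0)\cap B(R,\tH^\sigma)$. The difference $T_n(\phi,\dots,\phi)-T_n(\phi',\dots,\phi')$ is a sum of $n$ terms of the form $T_n(\phi,\dots,\phi,\phi-\phi',\phi',\dots,\phi')$. By \eqref{multi}, its norm in $C(I:H^\sigma)$ is at most
\begin{equation*}
C_\sigma(1+R)\,n^{\sigma+2}\,2^{-n}\|\phi-\phi'\|_{\tH^\sigma}.
\end{equation*}
The case $\phi'=0$ shows that the series for $S^0(\phi)$ converges absolutely in $C(I:H^\sigma)$. Summing over $n$ in the general case gives
\begin{equation}\label{LIPH}
\|S^0(\phi)-S^0(\phi')\|_{L^\infty_tH^\sigma_x}\leq C_\sigma(1+R)\|\phi-\phi'\|_{\tH^\sigma}.
\end{equation}
In particular $\|S^0(\phi)\|_{L^\infty_tL^2_x}\leq C$ on $B(\ep,\tH^0)$.

By \eqref{picard} and density, $u_1(0)=\phi$, $u_n(0)=0$ for $n\geq2$, and
\begin{equation*}
\partial_tu_n+\HH\partial_x^2u_n+\frac12\partial_x\sum_{j=1}^{n-1}u_ju_{n-j}=0
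\end{equation*}
in the sense of distributions. The series $\sum_{j,k}u_ju_k$ converges absolutely to $S^0(\phi)^2$ in $C(I:L^1)$. We may therefore sum over $n$, and conclude that $S^0(\phi)$ solves \eqref{BO}.

Now apply Lemma \ref{low}(b) with
\begin{equation*}
w=S^0(\phi)-S^0(\phi'),\qquad F=\tfrac12\big(S^0(\phi)+S^0(\phi')\big)w.
\end{equation*}
Since $\|F\|_{L^\infty_tL^1_x}\leq C\|w\|_{L^\infty_tL^2_x}$, the bound \eqref{LIPH} implies \eqref{LIP}. With $\phi'=0$, the lemma also shows that $S^0(\phi)\in C(I:\tH^\sigma)$. This proves (c). As $\ep$ does not depend on $\sigma$, the restriction $S^\infty$ of $S^0$ to $B(\ep,\tH^0)\cap\tH^\infty$ provides the solution in (a). Part (b) is the case $\sigma=0$, $R=\ep$; the extension is unique because $\tH^\infty$ is dense in $\tH^0$.
\medskip

\emph{Uniqueness.} We use a gauged energy estimate, in the spirit of Hayashi and Ozawa \cite{HaOz}. Let $u,u'\in C(I:\tH^\infty)$ solve \eqref{BO} with the same data. By the equation, $u,u'\in C^1(I:H^\infty)$. Put
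\begin{equation*}
w=u-u',\qquad p=\frac{u+u'}2,\qquad A(x,t)=\int_0^xp(y,t)\,dy,\qquad G=e^{iA/2}.
\end{equation*}
The function $A$ is bounded by Lemma \ref{low}(a), and
\begin{equation*}
\partial_tA=-\Big(\HH\partial_xp+\frac{u^2+(u')^2}4\Big)\Big|_0^x
\end{equation*}
belongs to $C(I:L^\infty)$. Hence $G$, $G^{-1}$, and $LG$ are bounded on $\R\times I$, and $Gw_+\in C^1(I:L^2)\cap C(I:H^2)$. Since $Lw_+=-\partial_xP_+(pw)$,
\begin{align*}
L(Gw_+)&=(LG)w_++G\,(Lw_++p\,\partial_xw_+)\\
&=(LG-G\,\partial_xp)\,w_+-G\,\partial_x\big(P_+(pw)-pw_+\big).
\end{align*}
The Fourier transform of $\partial_x(P_+(pw)-pw_+)$ is
\begin{equation*}
\frac{i\xi}{2\pi}\int_\R\big(\mathbf 1_{\{\xi>0\}}-\mathbf 1_{\{\zeta>0\}}\big)\,\widehat p(\xi-\zeta)\,\widehat w(\zeta)\,d\zeta.
\end{equation*}
The integrand vanishes unless $\xi\zeta\leq0$, and in that case $|\xi|\leq|\xi-\zeta|$. By Young's inequality, this expression has $L^2$ norm at most $C\|\xi\widehat p\|_{L^1}\|w\|_{L^2}\leq C\|p\|_{H^2}\|w\|_{L^2}$.

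Thus $\|L(Gw_+)(t)\|_{L^2}\leq C'\|w(t)\|_{L^2}$, where $C'$ denotes constants that depend on $u$ and $u'$. Since $w(0)=0$ and $G^{-1}$ is bounded, Duhamel's formula gives
\begin{equation*}
\|w_+(t)\|_{L^2}\leq C'\Big|\int_0^t\|w(s)\|_{L^2}\,ds\Big|,\qquad t\in I.
\end{equation*}
The same argument, applied to the complex conjugates of $u$ and $u'$, gives this bound for $w_-$. By Gronwall's inequality $w=0$, and Theorem \ref{main} is proved.\qed

\end{document}
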